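\documentclass{amsart}

\usepackage{amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\pro}{\textup{pro-}}
\newcommand{\dfn}{\textbf}

\begin{document}

\title{Model Structures for Pro-Categories without Properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model structures, pro-categories, properness, ghost maps}

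\begin{abstract}
We show that if a model category $\C$ is left proper, or is cofibrantly
generated by maps between small objects, then $\pro\C$ has a model structure
whose weak equivalences are generated by the levelwise ones. For proper $\C$
this is Isaksen's strict model structure. We determine exactly when the strict
structure exists; it does not exist for the Joyal model structure or for reduced
simplicial sets. We also construct a right proper model category whose
pro-category has no model structure at all with these weak equivalences.
\end{abstract}

\maketitle

\section{Introduction}

The pro-category of a category $\C$ consists of the small cofiltered diagrams in
$\C$, with
\[
\Hom_{\pro\C}(X,Y)=\lim_t\colim_s\Hom_\C(X_s,Y_t).
\]
When $\C$ is a model category, one wants a homotopy theory of pro-objects that
inverts the levelwise weak equivalences and as little else as possible.

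Edwards and Hastings \cite{EH} constructed such a theory, the \emph{strict model
structure}, under a hypothesis called Condition N. Isaksen
\cite[Thm.~4.15]{I} constructed it for every proper $\C$. Later work has mostly
varied the input, allowing filtered model categories \cite{FI}, weak fibration
categories \cite{BS1}, or suitable small subcategories \cite{BM}. The theorem of
Barnea and Schlank \cite{BS1} assumes that the essentially levelwise weak
equivalences satisfy the two-out-of-three axiom. The criteria for this in
\cite{BS2} and \cite{Ba} are variants of properness or ask that all objects be
fibrant and cofibrant. Barnea, Harpaz, and Horel \cite{BHH} identified the
resulting homotopy theory with the $\infty$-categorical pro-category. They
record in \cite[\S4.3]{BHH} that they know no example in which the axiom fails,
and none in which the model structure exists but has additional weak
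equivalences.

Our main purpose is to find out what is true without properness. We call a map a
\emph{pro-equivalence} if it lies in the closure of the levelwise weak
equivalences under isomorphism and the two-out-of-six property.
Theorem~\ref{thm:main} gives a model structure on $\pro\C$ with these weak
equivalences whenever $\C$ is left proper, and also whenever $\C$ is cofibrantly
generated by maps between small objects. In particular, it applies to every
combinatorial model category. Its function complexes are the expected ones, and
it agrees with the strict structure whenever the latter exists.

Our second purpose is to decide when the strict structure does exist.
Theorem~\ref{thm:towers} gives a necessary and sufficient condition on an
arbitrary $\C$, and Theorem~\ref{thm:length} makes it concrete. To each
fibration and cofibration we assign a \emph{length}. Both properness and
Condition N force all lengths to be at most $1$. For left proper $\C$, the
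strict structure exists if and only if every fibration has finite length. For
pointed $\C$, it exists if and only if every fibration and cofibration has
finite length. The condition fails for the Joyal model structure and for reduced
simplicial sets. We also supply both of the examples missing from \cite{BHH}.

Finally, one may hope that Theorem~\ref{thm:main} holds with no hypothesis on
$\C$. This is false. Theorem~\ref{thm:none} gives a right proper $\C$ for which
the pro-equivalences are not the weak equivalences of any model structure.

Several ideas are borrowed. The word \emph{core} is Henry's, and our change of
fibrations resembles his saturation of accessible weak model categories
\cite{He}. Lemma~\ref{lem:factor1} is a small object argument of the kind
studied by Chorny \cite{Cho}. Our ghosts are an unstable version of those in
\cite{Chr}, and finite length is analogous to Mathew's descendability \cite{Ma}.

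Section~\ref{sec:prelim} collects background, and Section~\ref{sec:we} studies
the pro-equivalences. The model structure is built in Section~\ref{sec:model}
and compared with the strict structure in Section~\ref{sec:strict}.
Section~\ref{sec:none} contains the last counterexample. Our reference for model
categories is \cite{Hi}. They are complete and cocomplete, but their
factorizations need not be functorial.

\section{Preliminaries on Pro-Categories}\label{sec:prelim}

\subsection{Level Maps}

A \dfn{square} $f\to g$ is a morphism in an arrow category, and a \dfn{lift} is
a diagonal filler for it. We identify $\C$ with the constant pro-objects. A
\dfn{level map} $f$ is a natural transformation of diagrams on a directed set,
so there are squares $f_t\to f_s$ for $t\geq s$. It is \dfn{cofinite} if each
index has finitely many predecessors. A map has a property \dfn{essentially
levelwise} if it is isomorphic to a level map with that property at every level.

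We use the following standard facts \cite[Appendix]{AM}, \cite[\S2]{I},
\cite[Ch.~I, \S1]{MS}. Every map is isomorphic to a cofinite level map. The
category $\pro\C$ is complete and cocomplete, and finite limits and colimits of
level diagrams are computed levelwise. A square from a level map $f$ to a
constant map factors through some $f_s$, and any lift is defined at some level.
Lastly, let $X$ be indexed by a directed set $I$ and $E$ by a cofinite directed
set $J$. Then each map $X\to E$ is represented by an order-preserving
$\psi:J\to I$ and a natural transformation $X\psi\to E$. Any finitely many
equations between such maps hold strictly after enlarging $\psi$.

\subsection{Strict Cofibrations and Fibrations}

Let $S$ be a class of maps in $\C$. A \dfn{special $S$-map} is, up to
isomorphism, a cofinite level map $X\to Y$ whose relative matching maps
\[
X_s\to Y_s\times_{\lim_{t<s}Y_t}\lim_{t<s}X_t
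\]
belong to $S$. For cofinite $J$, the Reedy model structure on $\C^J$ has
levelwise cofibrations and weak equivalences, and its (acyclic) fibrations are
the level maps whose relative matching maps are (acyclic) fibrations.

The next statement collects Lemmas 4.7, 4.8, 4.11, 4.12 and Propositions 5.2,
5.5 of \cite{I}. Their proofs, with acyclicity understood levelwise, do not use
properness.

\begin{proposition}\label{prop:wfs}
Let $(L,R)$ be either weak factorization system of a model category $\C$.
\begin{enumerate}
\item The essentially levelwise $L$-maps and the retracts of special $R$-maps
form a weak factorization system on $\pro\C$. Its left class consists of the
maps with the left lifting property with respect to the constant $R$-maps.
\item For any class $S$, a map that has the left lifting property with respect
to constant $S$-maps has it with respect to special $S$-maps.
\end{enumerate}
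\end{proposition}

The \dfn{strict cofibrations} are the essentially levelwise cofibrations, and
the \dfn{strict fibrations} are the retracts of special fibrations. We say that
\dfn{the strict structure exists} if these are the cofibrations and fibrations
of a model structure on $\pro\C$.

\section{Pro-Equivalences}\label{sec:we}

From now on $\C$ is a model category. A \dfn{core cofibration} is a cofibration
of $\C$ with cofibrant source, and a \dfn{core fibration} is a fibration of $\C$
with fibrant target.

Let $f:X\to Y$ be a cofinite level map, or a single map of $\C$. Choose a Reedy
acyclic fibration $\tilde X\to X$ with $\tilde X$ levelwise cofibrant. Factor
$\tilde X\to Y$ as a levelwise cofibration $i:\tilde X\to\tilde Y$ followed by a
Reedy acyclic fibration. We call $i\to f$ a \dfn{left replacement}. Every square
from a core cofibration to $f_s$ factors through $i_s$: lift first the source
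and then the target. In the same way, every square in $\pro\C$ from a levelwise
core cofibration to $f$ factors through $i$.

Similarly, a \dfn{right replacement} $f\to p$ consists of levelwise acyclic
cofibrations $X\to\hat X$ and $Y\to\hat Y$ and a Reedy fibration
$p:\hat X\to\hat Y$ between Reedy fibrant diagrams. The map $p$ is both a
special and a levelwise core fibration. Every square from $f_s$ to a core
fibration factors through $p_s$.

Let $K_\bullet$ be a simplicial resolution in $\C$, that is, a Reedy fibrant
simplicial object whose structure maps are weak equivalences. Put
\[
h_K(X)=\Hom_{\pro\C}(X,K_\bullet)=\colim_s\Hom_\C(X_s,K_\bullet).
\]
This functor takes levelwise weak equivalences of levelwise cofibrant diagrams
to weak equivalences \cite[Ch.~16]{Hi}. For each $X$ choose a special acyclic
fibration $\tilde X\to X$ with $\tilde X$ levelwise cofibrant. By
Proposition~\ref{prop:wfs}, a map $X\to Y$ lifts to $\tilde X\to\tilde Y$, and
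any two lifts extend to a levelwise cylinder on $\tilde X$. Thus
$X\mapsto h_K(\tilde X)$ is a functor to the homotopy category of simplicial
sets. It is independent of the choices, and it agrees with $h_K$ on levelwise
cofibrant diagrams.

\begin{definition}
A map in $\pro\C$ is a \dfn{pro-equivalence} if the functor
$X\mapsto h_K(\tilde X)$ inverts it for every $K_\bullet$.
\end{definition}

Pro-equivalences are closed under retracts and have the two-out-of-six property:
if $gf$ and $hg$ are pro-equivalences, then so are $f$, $g$, $h$, and $hgf$.
Left replacement shows that they include the essentially levelwise weak
equivalences.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item A map with the left lifting property with respect to core fibrations is a
pro-equivalence.
\item A map with the right lifting property with respect to levelwise core
cofibrations is a pro-equivalence.
\item A levelwise core cofibration that is a pro-equivalence has the left
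lifting property with respect to core fibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a right replacement of $f:X\to Y$ has a lift by
Proposition~\ref{prop:wfs}(2). Apply two-out-of-six to
$X\to Y\to\hat X\to\hat Y$. For (2), use a left replacement instead.

For (3), let $A\to B$ be the given map. Any core fibration is the degree $0$
part of a Reedy fibration $K_\bullet\to L_\bullet$ of simplicial resolutions.
The map
\[
h_K(B)\to h_K(A)\times_{h_L(A)}h_L(B)
\]
is a filtered colimit of Kan fibrations \cite[Ch.~16]{Hi}, hence a Kan
fibration. Likewise $h_K(B)\to h_K(A)$ and $h_L(B)\to h_L(A)$ are Kan
fibrations, and they are acyclic by hypothesis. So the displayed map is acyclic,
and therefore surjective on vertices.
\end{proof}

\begin{proposition}\label{prop:smallest}
The pro-equivalences form the smallest class that contains the essentially
levelwise weak equivalences and has the two-out-of-six property.
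\end{proposition}

\begin{proof}
Let $i$ be a left replacement of a pro-equivalence $f$. By
Lemma~\ref{lem:detect}(3), a right replacement $i\to p$ has a lift. Hence $i$,
and then $f$, belongs to any such class.
\end{proof}

\begin{definition}
A square $f\to g$ in $\C$ is a \dfn{ghost} if every composite
$i\to f\to g\to p$, with $i$ a core cofibration and $p$ a core fibration, has a
lift. The square \dfn{solves} a map $j$ if every composite $j\to f\to g$ has a
lift.
\end{definition}

A square that solves all core cofibrations is a ghost. The converse holds when
$g$ is a core fibration.

\begin{lemma}\label{lem:ghost}
A cofinite level map $f$ is a pro-equivalence if and only if for every $s$ there
is $t\geq s$ such that $f_t\to f_s$ is a ghost.
\end{lemma}

\begin{proof}
Choose left and right replacements $i\to f\to p$. Then $f_t\to f_s$ is a ghost
exactly when $i_t\to p_s$ has a lift. If $f$ is a pro-equivalence, so is $i$,
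and Lemma~\ref{lem:detect}(3) provides such a lift for large $t$.

Conversely, fix $s$ and a lift for $i_t\to p_s$. Both components of $i_s\to p_s$
are weak equivalences. Factor $\tilde Y_s\to Y'\to\hat Y_s$, and then
$\tilde X_s\to X'\to\hat X_s\times_{\hat Y_s}Y'$, as an acyclic cofibration
followed by an acyclic fibration. The map $p':X'\to Y'$ is a right replacement
of $i_s$. The given lift defines a map
$\tilde Y_t\to\hat X_s\times_{\hat Y_s}Y'$, which lifts to $X'$ under
$\tilde X_t$. So $i_t\to p'$ has a lift. Every square from $i$ to a core
fibration factors through such a $p'$. By Lemma~\ref{lem:detect}(1), $i$ and $f$
are pro-equivalences.
\end{proof}

\section{Model Structures}\label{sec:model}

\begin{definition}
A map in $\pro\C$ is \dfn{anodyne} if it is a strict cofibration with the left
lifting property with respect to core fibrations. A \dfn{pro-fibration} is a map
with the right lifting property with respect to anodyne maps. It is
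\dfn{acyclic} if it is also a pro-equivalence. A \dfn{pro-cofibration} is a map
with the left lifting property with respect to acyclic pro-fibrations.
\end{definition}

Anodyne maps are pro-equivalences by Lemma~\ref{lem:detect}. Special acyclic
fibrations and special core fibrations are pro-fibrations by
Proposition~\ref{prop:wfs}.

\begin{lemma}\label{lem:factor1}
Every map factors as an anodyne map followed by a pro-fibration.
\end{lemma}

\begin{proof}
Take a cofinite level map $X\to Y=Y^0$. Given $X\to Y^n$, choose a right
replacement $p^n:\hat X^n\to\hat Y^n$, and factor
\[
X\to Y^{n+1}\to Y^n\times_{\hat Y^n}\hat X^n
\]
as a levelwise cofibration followed by a Reedy acyclic fibration. Each
$Y^{n+1}\to Y^n$ is a pro-fibration. The limit $Z$ of this tower in $\pro\C$ is
the diagram $(n,s)\mapsto Y^n_s$, and $Z\to Y$ is a pro-fibration. The map
$X\to Z$ is a strict cofibration. A square from it to a core fibration factors
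through some $X_s\to Y^n_s$, and hence through $p^n_s$. The map
$Y^{n+1}_s\to\hat X^n_s$ then gives a lift.
\end{proof}

\begin{lemma}\label{lem:afib}
A pro-fibration is acyclic if and only if it has the right lifting property with
respect to levelwise core cofibrations. In that case its left replacements have
lifts.
\end{lemma}

\begin{proof}
A left replacement $i\to g$ of an acyclic pro-fibration has a lift, because $i$
is anodyne by Lemma~\ref{lem:detect}(3). Every square from a levelwise core
cofibration to $g$ factors through $i$. The converse is
Lemma~\ref{lem:detect}(2).
\end{proof}

The difficulty lies in the other factorization. We obtain it in two different
ways.

\subsection{Length}

\begin{definition}
A cofibration of $\C$ has \dfn{length at most $n$} if it is a retract of a
finite composite of acyclic cofibrations and at most $n$ cobase changes of core
cofibrations. The length of a fibration is defined dually.
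\end{definition}

\begin{lemma}\label{lem:one}
A fibration $X\to Y$ has length at most $1$ if
$X\to Y\times_{\hat Y}\hat X$ is a weak equivalence for some right replacement.
In particular, all fibrations have length at most $1$ if $\C$ is right proper.
Dually, all cofibrations have length at most $1$ if $\C$ is left proper.
\end{lemma}

\begin{proof}
Factor the weak equivalence as an acyclic cofibration $X\to X'$ followed by an
acyclic fibration. By lifting, $X\to Y$ is a retract of
$X'\to Y\times_{\hat Y}\hat X\to Y$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Suppose that the cofibrations of $\C$ have bounded length. Then every strict
cofibration that is a pro-equivalence is anodyne.
\end{lemma}

\begin{proof}
A square that solves $j$ solves the cobase changes and retracts of $j$. If
$g_2\to g_1$ solves $j$ and $g_1\to g_0$ solves $j'$, then $g_2\to g_0$ solves
$j'j$. The identity square of a fibration solves all acyclic cofibrations. It
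follows that a composite of $m$ ghosts between core fibrations solves all
cofibrations of length at most $m$.

Let $m$ bound the lengths. Let $i$ be a cofinite levelwise cofibration that is a
pro-equivalence, and let $p$ be a right replacement. Given $s$,
Lemma~\ref{lem:ghost} provides $t$ such that $p_t\to p_s$ is a composite of $m$
ghosts between core fibrations. Thus $i_t\to p_s$ has a lift. Every square from
$i$ to a core fibration factors through some $p_s$, so $i$ is anodyne.
\end{proof}

\subsection{Shifted Cell Complexes}

We say that $\C$ has \dfn{small generators} if there is a set of cofibrations
that detects acyclic fibrations by the right lifting property, and whose sources
and targets are small relative to the cofibrations. Every combinatorial model
category has small generators.

The usual small object argument is not available in $\pro\C$. In its place we
attach cells levelwise, with a shift of index. For a directed set $I$, let
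$\Sigma$ be the directed set of non-decreasing sequences
$\sigma=(\sigma_0,\sigma_1,\ldots)$ in $I$, ordered termwise. The projection
$\sigma\mapsto\sigma_0$ is cofinal. Let
$\phi\sigma=(\sigma_1,\sigma_2,\ldots)$. For a $\Sigma$-diagram $A$, put
$A^+=A\phi$. Since $\phi\sigma\geq\sigma$, there is a natural pro-isomorphism
$A^+\to A$.

\begin{definition}\label{defn:cell}
A \dfn{shifted cell complex} is a level map $Z^0\to Z^\lambda$ of
$\Sigma$-diagrams built as follows. At stage $\alpha\leq\lambda$ there are level
maps
\[
a:A^\alpha\to B^\alpha,\qquad u:A^\alpha\to Z^\alpha,\qquad
b:(B^\alpha)^+\to Z^\alpha
\]
such that $ba^+$ is the composite $(A^\alpha)^+\to A^\alpha\to Z^\alpha$. The
diagrams $A^0$ and $B^0$ are initial, and at limit stages we take levelwise
colimits. At a successor stage we choose a levelwise cofibration
$A^\alpha\to A^{\alpha+1}$, an extension $v:A^{\alpha+1}\to Z^\alpha$ of $u$,
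and a levelwise cofibration
\[
D^\alpha=A^{\alpha+1}\amalg_{A^\alpha}B^\alpha\to B^{\alpha+1}.
\]
The maps $v$ and $b$ define a map $(D^\alpha)^+\to Z^\alpha$. We put
\[
Z^{\alpha+1}=Z^\alpha\amalg_{(D^\alpha)^+}(B^{\alpha+1})^+,
\]
with $u$ induced by $v$ and with $b$ the canonical map.
\end{definition}

\begin{lemma}\label{lem:cell}
Shifted cell complexes are pro-cofibrations.
\end{lemma}

\begin{proof}
Let $g:E\to F$ be an acyclic pro-fibration, indexed by a cofinite set $J$, with
left replacement $i:\tilde E\to\tilde F$. By Lemma~\ref{lem:afib}, the square
$i\to g$ has a lift. Represent it by an order-preserving $\theta:J\to J$ with
$\theta j\geq j$ and a natural transformation $\delta:\tilde F\theta\to E$, in
such a way that $\delta\circ i\theta$ and $g\delta$ are the canonical maps.

Represent a given square from $Z^0\to Z^\lambda$ to $g$ by an order-preserving
$\psi:J\to\Sigma$ and a commuting square with sides $Z^0\psi\to E$ and
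$Z^\lambda\psi\to F$. Define $\chi:J\to\Sigma$ by
\[
\chi(j)_n=\psi(\theta^nj)_{n+1}.
\]
Then $\chi$ preserves order, $\chi\geq\phi\psi$, and $\phi\chi\geq\chi\theta$.
The first inequality gives maps
$B^\alpha\chi\to B^\alpha\phi\psi\to Z^\lambda\psi\to F$. With these, $a$, $u$,
and $b$ restrict along $\chi$ to maps of $J$-diagrams over $F$. The second
inequality gives maps $\pi:(B^\alpha)^+\chi\to B^\alpha\chi\theta$.

We construct compatible maps of $J$-diagrams over $F$,
\[
x:A^\alpha\chi\to\tilde E,\qquad y:B^\alpha\chi\to\tilde F,\qquad
z:Z^\alpha\chi\to E,
\]
such that $ix=ya$, the map $x$ lifts $zu$, and $zb=\delta\circ y\theta\circ\pi$.
At stage $0$, the map $z$ is the given one. At limit stages we take colimits.

For a successor stage, recall that $\tilde E\to E$ and $\tilde F\to F$ are
acyclic fibrations in $\C^J$. So $x$ extends to a lift of $zv$ on
$A^{\alpha+1}\chi$. The maps $ix$ and $y$ define a map
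$D^\alpha\chi\to\tilde F$ over $F$, which extends to a map $y$ on
$B^{\alpha+1}\chi$. Now $\delta\circ y\theta\circ\pi$ is a map
$(B^{\alpha+1})^+\chi\to E$ over $F$. It agrees with $z$ on $(B^\alpha)^+\chi$
by induction, and on $(A^{\alpha+1})^+\chi$ because $\delta\circ i\theta$ is the
canonical map. Hence $z$ extends to the pushout $Z^{\alpha+1}\chi$.

The final map $z:Z^\lambda\chi\to E$ represents the required lift.
\end{proof}

\begin{lemma}\label{lem:factor2}
If $\C$ has small generators, then every map in $\pro\C$ factors as a
pro-cofibration followed by an acyclic pro-fibration.
\end{lemma}

\begin{proof}
Take a level map $X\to Y$ indexed by $I$, and reindex it by $\Sigma$. The small
object argument in $\C$ gives a functorial factorization into a cofibration and
an acyclic fibration. Build a shifted cell complex over $Y$ with $Z^0=X$ by
applying this factorization levelwise to obtain
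\[
A^\alpha\to A^{\alpha+1}\xrightarrow{v}Z^\alpha
\qquad\text{and}\qquad D^\alpha\to B^{\alpha+1}\to Y.
\]
All three sequences consist of levelwise cofibrations. Let $\lambda$ be a
regular cardinal that is large enough for the sources and targets of the
generators.

A square from a generator to $A^\lambda_\sigma\to Z^\lambda_\sigma$ factors
through some stage $\alpha<\lambda$, and so has a lift into
$A^{\alpha+1}_\sigma$. Thus $A^\lambda\to Z^\lambda$ is a levelwise acyclic
fibration. So is $B^\lambda\to Y$, for the same reason. Two-out-of-six, applied
to
\[
(A^\lambda)^+\to(B^\lambda)^+\to Z^\lambda\to Y,
\]
shows that $Z^\lambda\to Y$ is a pro-equivalence. By Lemma~\ref{lem:factor1}, it
is an anodyne map followed by an acyclic pro-fibration. Anodyne maps are
pro-cofibrations, and so is $X\to Z^\lambda$ by Lemma~\ref{lem:cell}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\C$ be a model category satisfying one of the following conditions:
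\begin{enumerate}
\item $\C$ is left proper, or more generally its cofibrations have bounded
length;
\item $\C$ has small generators.
\end{enumerate}
Then the pro-equivalences, pro-cofibrations, and pro-fibrations form a model
structure on $\pro\C$. Its acyclic cofibrations are the anodyne maps. In case
\textup{(1)}, its cofibrations are the strict cofibrations.
\end{theorem}

\begin{proof}
The two-out-of-three and retract axioms are clear, and one lifting axiom holds
by definition. Lemma~\ref{lem:factor1} gives one factorization. Applied to a
pro-cofibration that is a pro-equivalence, it shows that this map is a retract
of an anodyne map, hence anodyne. This gives the other lifting axiom. In case
(2), the remaining factorization is Lemma~\ref{lem:factor2}.

In case (1), factor an acyclic pro-fibration as a strict cofibration followed by
a special acyclic fibration. The first factor is anodyne by
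Lemma~\ref{lem:bounded}. Therefore the acyclic pro-fibrations are exactly the
retracts of special acyclic fibrations, and Proposition~\ref{prop:wfs} finishes
the proof.
\end{proof}

\subsection{Function Complexes}

\begin{proposition}
In the situation of Theorem~\ref{thm:main}, the inclusion $\C\to\pro\C$ is a
left Quillen functor, and the homotopy function complexes satisfy
\[
\Map(X,Y)\simeq\holim_t\colim_s\Map(X_s,Y_t).
\]
\end{proposition}

\begin{proof}
The right adjoint $\lim$ preserves fibrations, since acyclic cofibrations of
$\C$ are anodyne. If $g$ is an acyclic pro-fibration, then $\lim g$ has the
right lifting property with respect to core cofibrations. Its left replacement
then has a lift, so it is a weak equivalence by two-out-of-six in $\C$.

For the formula, we may take $X$ levelwise cofibrant, so that it is cofibrant by
Lemma~\ref{lem:afib}, and $Y$ Reedy fibrant in some $\C^J$. Choose a simplicial
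resolution $Y_\bullet$ in $\C^J$. Its simplicial matching maps are special core
fibrations, so it is also a resolution in $\pro\C$. Thus
$\Map(X,Y)\simeq\lim_t h_{Y_t}(X)$. The diagram $t\mapsto h_{Y_t}(X)$ is Reedy
fibrant, so this limit is a homotopy limit.
\end{proof}

\section{Existence of the Strict Model Structure}\label{sec:strict}

\begin{theorem}\label{thm:towers}
For any model category $\C$, the following are equivalent.
\begin{enumerate}
\item The strict structure exists on $\pro\C$.
\item Every strict cofibration that is a pro-equivalence is an essentially
levelwise acyclic cofibration.
\item For every tower $\cdots\to i_1\to i_0$ of ghosts between cofibrations of
$\C$, some $i_n\to i_0$ factors through an acyclic cofibration.
\end{enumerate}
In this case the weak equivalences and fibrations of the strict structure are
the pro-equivalences and the pro-fibrations.
\end{theorem}

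\begin{proof}
Assume (1). By Proposition~\ref{prop:wfs}, the weak equivalences are the
composites of an essentially levelwise acyclic cofibration and a retract of a
special acyclic fibration. So they are pro-equivalences and include the
essentially levelwise weak equivalences. They have the two-out-of-six property,
so they are all the pro-equivalences by Proposition~\ref{prop:smallest}. This
proves (2). It also shows that the anodyne maps are the acyclic cofibrations,
which gives the last statement.

Assume (2). By the retract argument, a strict fibration that is a
pro-equivalence is a retract of a special acyclic fibration. Now
Proposition~\ref{prop:wfs} gives (1). Moreover, a tower $i$ as in (3) is a
pro-equivalence by Lemma~\ref{lem:ghost}, so it is isomorphic to a levelwise
acyclic cofibration. The square $i\to i_0$ factors through some level of the
latter, which proves (3).

Assume (3), and let $i$ be a cofinite levelwise cofibration that is a
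pro-equivalence. A square from $i$ to a constant fibration factors through some
$i_{s_0}$. By Lemma~\ref{lem:ghost}, there is a tower of ghosts
$\cdots\to i_{s_1}\to i_{s_0}$. So the square factors through an acyclic
cofibration and has a lift. Proposition~\ref{prop:wfs} gives (2).
\end{proof}

\begin{theorem}\label{thm:length}
Let $\C$ be a model category.
\begin{enumerate}
\item If the strict structure exists, then every fibration has finite length.
\item The converse holds if the cofibrations have bounded length, for example if
$\C$ is left proper.
\item If the strict structure exists and every non-cofibrant object receives a
map from the terminal object, then the cofibrations have bounded length.
\item If $\C$ is pointed, then the strict structure exists if and only if every
fibration and every cofibration has finite length.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply the construction of Lemma~\ref{lem:factor1} to a fibration
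$p:X\to Y$ of $\C$. By Theorem~\ref{thm:towers}, $X\to Z$ has the left lifting
property with respect to $p$. Hence $p$ is a retract of some $Y^n\to Y$, and has
length at most $n$.

For (2), a strict cofibration that is a pro-equivalence is anodyne by
Lemma~\ref{lem:bounded}. It therefore has the left lifting property with respect
to all fibrations of finite length, that is, all fibrations of $\C$. This gives
condition (2) of Theorem~\ref{thm:towers}.

For (3), suppose that for each $n\geq1$ there is a cofibration $j^n:A\to B$
whose length is not at most $n$. Then $A$ is not cofibrant, so there is a map
$*\to A$. Factor $j^n$ as an acyclic cofibration followed by a fibration
$p^n_0:A_0\to B$. Given a fibration $p^n_l:A_l\to B$, choose a left replacement
$\tilde A_l\to\tilde B$. Factor $A_l\amalg_{\tilde A_l}\tilde B\to B$ as an
acyclic cofibration followed by a fibration $p^n_{l+1}:A_{l+1}\to B$. The square
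$p^n_l\to p^n_{l+1}$ solves all core cofibrations. The square $j^n\to p^n_n$ has
no lift, since otherwise $j^n$ would be a retract of $A\to A_n$.

For $l<0$, let $p^n_l$ be the identity of $*$, mapping to $p^n_0$ by way of
$*\to A$. The fibrations
\[
q_k=\prod_{n\geq1}p^n_{n-k}\qquad(k\geq0)
\]
form a tower $q$ whose squares solve all core cofibrations. So $q$ is a
pro-equivalence. Factor it as a levelwise cofibration followed by a levelwise
acyclic fibration $r$. By Theorem~\ref{thm:towers}, the first factor has the
left lifting property with respect to $q_0$. Hence $q_k\to q_0$ factors through
$r_k$ for some $k\geq1$, and so solves every cofibration. Consider the square
$j^k\to q_k$ that is $j^k\to p^k_0$ on the $k$th factor and passes through the
identity of $*$ on the others. Solving it gives a lift for $j^k\to p^k_k$, a
contradiction.

For (4), note that in a pointed category each member of a family of cofibrations
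is a retract of their coproduct. So if all cofibrations have finite length,
their lengths are bounded. Now apply (1), (2), and (3).
\end{proof}

\begin{remark}\label{rem:known}
By Lemma~\ref{lem:one}, part (2) contains the existence theorem of \cite{I}. It
also contains that of \cite{EH}, since Condition N requires every cofibration to
be a cobase change of a core cofibration, and dually. If $\C$ is left or right
proper, the essentially levelwise weak equivalences are closed under composition
\cite[Prop.~3.7]{BS2}. As observed in \cite[Cor.~4.3.6]{BHH}, they are then all
the weak equivalences of the strict structure, provided that it exists.
\end{remark}

\subsection{Examples}

\begin{example}
In the Morita model structure on small categories \cite{CG}, all objects are
cofibrant. The weak equivalences are the fully faithful functors for which every
object of the target is a retract of an object in the image. This structure is
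not right proper. Indeed, in the free category on an object $a$ with a retract
$b$, the full subcategory on $a$ includes by a weak equivalence, the one on $b$
includes by a fibration, and their intersection is empty. However, for any
fibration $X\to Y$, the functor $Y\times_{\hat Y}\hat X\to\hat X$ is fully
faithful, so Lemma~\ref{lem:one} applies. Hence the strict structure exists, and
its weak equivalences are the essentially levelwise ones.
\end{example}

\begin{example}\label{ex:poset}
Let $\C$ be the poset of pairs $(a,m)\in\{0,1,2\}\times\mathbb Z$ such that $m$
is even if $a=0$ and odd if $a=2$, with a top and a bottom element adjoined. It
is a complete lattice, and $(a,m)\mapsto(2-a,1-m)$ reverses its order. Call $a$
the type of $(a,m)$. The weak equivalences are the identities and the maps that
preserve $m$. A map is a fibration unless its source has type $0$ and its target
does not. Cofibrations are defined dually.

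The non-identity acyclic cofibrations are the maps $(0,m)\to(1,m)$. They lift
against fibrations, and any non-fibration is one of them followed by a
fibration. With the dual statements, this shows that $\C$ is a model category.
The non-fibrant objects are those of type $0$, and a fibration with target
$(0,m)$ is a base change of one with target $(1,m)$. So all fibrations have
length at most $1$, and by duality so do all cofibrations. Thus the strict
structure exists.

Let $X_a$ be the tower of all elements of type $a$ with $m\leq0$. The maps
$X_0\to X_1$ and $X_1\to X_2$ are essentially levelwise weak equivalences. Their
composite is not, because a pro-object isomorphic to $X_a$ is eventually of type
$a$, and no weak equivalence goes from type $0$ to type $2$. So the strict
structure can have weak equivalences that are not essentially levelwise.
\end{example}

\begin{proposition}\label{prop:joyal}
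The strict structure does not exist when $\C$ is the Joyal model category, the
model category of reduced simplicial sets, or the opposite of the latter.
\end{proposition}

\begin{proof}
We begin with the Joyal structure \cite[\S2.2.5]{Lu}. For a simplicial set $K$,
form $\Gamma K$ from $K\times\Delta^2$ by projecting $K\times\Delta^{\{0,2\}}$
onto $K$ and collapsing $K\times\{1\}$ to a vertex $z$. Put $K_0=\Delta^0$ and
$K_{m+1}=\Gamma K_m$, so that $K_m\subset K_{m+1}$. Each $K_m$ is weakly
contractible by the gluing lemma. We need two observations.

First, the square $(K_0\to K_m)\to(K_0\to K_{m+1})$ is a ghost. Consider a
square from $K_0\to K_{m+1}$ to a categorical fibration $E\to F$ of
quasi-categories. In the fundamental category of $K_{m+1}$, each edge of $K_m$
is a retract of the identity of $z$, and so is invertible. Hence $K_m$ maps into
the maximal Kan complex of $F$. The map $E\to F$ restricts to a Kan fibration of
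maximal Kan complexes, so there is a lift on $K_m$.

Second, if $Z$ is connected and its fundamental category is a groupoid, then
every map $Z\to K_m$ is constant. This holds for $m=1$, because the two
non-degenerate edges of $K_1$ are not invertible. It follows in general by
induction, because the fibers of $\Gamma K_m\to\Gamma K_0$ over the two vertices
are $K_m$ and a point.

Now let $i_n:A_n\to B_n$ be the coproduct of the maps $K_0\to K_{m-n}$ for
$m\geq n$. By the first observation, these form a tower of ghosts. Suppose that
$i_n\to i_0$ factors through an acyclic cofibration. After a cobase change, we
may take this to be of the form $A_0\to Z$. Since $A_0$ is discrete, the
fundamental category of $Z$ is a groupoid. So $Z\to B_0$ is constant on each
component. This is impossible, since $B_n\to Z\to B_0$ is injective and $B_n$
has non-degenerate edges. Thus condition (3) of Theorem~\ref{thm:towers} fails.

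For reduced simplicial sets, the cofibrations and weak equivalences are the
usual ones, and the fibrant objects are Kan complexes \cite[\S V.6]{GJ}. Now let
$\Gamma K$ be the cone $(K\times\Delta^1)/(K\times\{1\})$ with its two vertices
identified, and define $K_m$ as before. The inclusion $K_m\to K_{m+1}$ is
null-homotopic. So its composite with any map to a fibrant object extends over
the reduced cone on $K_m$, which is contractible. This gives the first
observation. A map from a simply connected reduced $Z$ to
$K_1=\Delta^1/\partial\Delta^1$ is constant, and the fiber of
$\Gamma K_m\to\Gamma K_0$ is $K_m$. This gives the second observation for such
$Z$. The same tower, with coproducts now being wedges, finishes the argument.

The last case follows because the condition in Theorem~\ref{thm:length}(4) is
self-dual.
\end{proof}

Thus neither left nor right properness suffices for the strict structure. In all
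three examples the essentially levelwise weak equivalences fail
two-out-of-three, since otherwise the proof of \cite[Thm.~4.15]{I} would produce
the strict structure. Theorem~\ref{thm:main} nevertheless applies to the first
two.

\section{A Pro-Category with No Model Structure}\label{sec:none}

We now show that Theorem~\ref{thm:main} needs some hypothesis. As in \cite{CN},
the obstruction is a localization with a proper class of morphisms between two
objects. The model category is glued from its fibers, in the manner of
\cite{CM}.

Let $\F$ be the field with two elements. In this section a \dfn{complex} is an
ungraded $\F$-vector space with a square-zero endomorphism $d$. Complexes form a
model category with injections, surjections, and homology isomorphisms, and the
acyclic complexes are projective and contractible.

Let $\E$ be the category of families $V=(V_\alpha)$ of complexes, indexed by the
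ordinals and one further index $\infty$ above them, that vanish outside a set of
indices. Write $K[\alpha]$ for a complex $K$ placed at the index $\alpha$.
Define an exact functor $\Phi:\E\to\E$ by
\[
(\Phi V)_0=0,\qquad
(\Phi V)_\alpha=\colim_{\gamma<\alpha}\prod_{\gamma\leq\beta<\alpha}V_\beta
\quad(0<\alpha<\infty),\qquad
(\Phi V)_\infty=\bigoplus_{\beta<\infty}V_\beta.
\]
In particular, $(\Phi V)_{\alpha+1}=V_\alpha$. For a natural number $s$, let
$N_s$ be the class of ordinals $\lambda+2^r$, where $\lambda$ is zero or a limit
and $s\leq r<\omega$. Let $\Phi_sV$ be the quotient of $\Phi V$ obtained by
deleting the components in $N_s$.

Let $\A_s$ be the category of objects $V$ of $\E$ equipped with a map
$\partial:\Phi V\to V$ that factors through $\Phi_sV$ and satisfies
$\partial\circ\Phi\partial=0$. The free object on $V$ is
$T_sV=V\oplus\Phi_sV$. Limits and cokernels in $\A_s$ are computed in $\E$.
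Every object is a cokernel of a map of free objects, so $\A_s$ is cocomplete.
Put $\A_\omega=\E$ and $T_\omega V=V$. For $s\leq t\leq\omega$ there is an
inclusion or forgetful functor $\A_s\to\A_t$. It has a left adjoint, which for
finite $t$ divides out the images of $\partial$ at the indices in $N_s$.

Let $\C$ have objects $(s,V)$ with $s\leq\omega$ and $V$ in $\A_s$. A map
$(t,V)\to(s,V')$ exists only for $t\geq s$, and is a map $V\to V'$ in $\A_t$.
Limits and colimits exist in $\C$; they are formed in the fiber over the
supremum and the minimum, respectively, of the indices $s$ involved.

\begin{lemma}
The category $\C$ has a model structure in which the fibrations and weak
equivalences are the componentwise surjections and homology isomorphisms. All
objects are fibrant, and injections in $\A_\omega$ are core cofibrations.
\end{lemma}

\begin{proof}
Define cofibrations by the left lifting property with respect to acyclic
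fibrations. We factor a map $(t,V)\to(s,V')$ inside $\A_t$. Lifting properties
in $\A_t$ imply the corresponding ones in $\C$, by restriction.

Choose a surjection $P\to V'$ in $\E$ with $P$ acyclic. Then $T_tP$ is acyclic,
since $\Phi_t$ is additive. So $V\to V\oplus T_tP\to V'$ is a weak equivalence
with the left lifting property with respect to fibrations, followed by a
fibration.

For $t=\omega$ the other factorization is componentwise. For finite $t$, start
with $Z=V$ and treat the indices $\alpha$ in order. Factor
$Z_\alpha\to V'_\alpha$ as an injection $Z_\alpha\to K$ followed by an acyclic
surjection, and push $Z$ out along the cofibration
$T_t(Z_\alpha[\alpha])\to T_t(K[\alpha])$. This replaces $Z_\alpha$ by $K$ and
leaves lower components alone. Passing to colimits at limit stages also leaves
the finished components alone, because truncation has a right adjoint, namely
extension by zero.

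Stop on reaching an $\alpha\in N_t$ above all ordinals in the supports of $V$
and $V'$. The functor $\coker\partial$ preserves colimits, so for $Z$ it
vanishes at all ordinals $\beta\geq\alpha$. Since $\alpha\in N_t$, so does
$\Phi_t(\coker\partial)$. But $\partial$ factors through
$\Phi_t(\coker\partial)$, so $Z_\beta=0$ for these $\beta$. One more step at the
index $\infty$ completes the factorization. The remaining lifting axiom follows
by the retract argument.
\end{proof}

Let $\Sigma$ be the set of non-decreasing sequences of natural numbers. Define
\[
Y_\sigma=(\sigma_0,0),\qquad X_\sigma=(\sigma_0,\F[0]),\qquad
L=(0,\F[\infty]),
\]
with $d=0$ and $\partial=0$. Any pro-object whose levels lie over finite $s$
receives a unique map from $Y$.

Fix a limit ordinal $\gamma$. We define $\Sigma$-diagrams $Q$ and $R$ in $\E$,
with zero differentials and vanishing at all ordinals above $\gamma$. At the
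indices $\alpha\leq\gamma$ and $\alpha=\infty$, they are given recursively by
\[
R_{\sigma,\alpha}=(\Phi_{\sigma_0}Q_\sigma)_\alpha,\qquad Q=\F[0]\oplus R^+.
\]
By induction on $\alpha$, the transition maps of $Q$ and $R$ are surjective.

Let $P^\gamma_\sigma$ be $(\sigma_0,T_{\sigma_0}Q_\sigma)$, with the differential
that is $R_{\phi\sigma}\to R_\sigma\subset\Phi_{\sigma_0}Q_\sigma$ on the summand
$R_{\phi\sigma}$ of $Q_\sigma$ and is zero on the other summands. Let $X^\gamma$
be the quotient of $P^\gamma$ by its component at $\gamma+1$. Projection to the
component at $0$ gives a map $w_\gamma:X^\gamma\to X$.

\begin{lemma}\label{lem:P}
The map $Y\to P^\gamma$ is a pro-cofibration, and $w_\gamma$ is a
pro-equivalence. For $\sigma^n=(n,n+1,\ldots)$, the space $Q_{\sigma^n,\gamma}$
is non-zero.
\end{lemma}

\begin{proof}
Build $P^\gamma$ from $Y$ one index at a time. At the index $0$, attach
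$0\to\F[0]$. When we reach $\alpha>0$, the part already built is free on the
lower components of $Q$, apart from its differential. Its component at $\alpha$
is therefore $R_\alpha$. We attach the shift of the core cofibration
$R_\alpha[\alpha]\to\cone(R_\alpha\xrightarrow{=}R_\alpha)[\alpha]$ in
$\A_\omega$. This exhibits $Y\to P^\gamma$ as a shifted cell complex, in which
$A^\alpha\to B^\alpha$ is the sum of the cofibrations used so far.
Lemma~\ref{lem:cell} applies.

The natural maps $(\omega,V)\to(s,V)$ are weak equivalences, so we may study
$w_\gamma$ in $\A_\omega$. There it is the composite
\[
\F[0]\oplus\cone(R^+\to R)\to\F[0]\oplus\cone(R\xrightarrow{=}R)\to\F[0]
\]
of a pro-isomorphism and a levelwise weak equivalence.

Write $Q^n$ for $Q_{\sigma^n}$, so that $Q^n_\alpha=(\Phi_{n+1}Q^{n+1})_\alpha$
for $0<\alpha\leq\gamma$. Let $\lambda<\gamma$ be zero or a limit, and let
$m=2^r-1$ with $r\geq3$. If $j\geq0$ and $m-j=2^{r'}$, then
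$j\geq2^{r-1}-1\geq r>r'$. So $\lambda+m-j$ is not in $N_{n+1+j}$ for any
$0\leq j<m$, and hence $Q^n_{\lambda+m}=Q^{n+m}_\lambda$. At a limit ordinal,
$Q^n$ is non-zero as soon as $Q^{n+1}$ is non-zero at cofinally many smaller
ordinals. Induction on $\lambda$ now shows that $Q^n_\lambda\neq0$ for all $n$
and all limits $\lambda\leq\gamma$.
\end{proof}

\begin{lemma}\label{lem:G}
There is a set-valued functor $G^\gamma$ on $Y\downarrow\pro\C$ that inverts
pro-equivalences, together with a natural map
$\Hom_Y(P^\gamma,M)\to G^\gamma(M)$ that is bijective for $M=L$.
\end{lemma}

\begin{proof}
We follow the usual treatment of right homotopy, working under $Y$. By
Lemma~\ref{lem:factor1}, choose an anodyne map $M\to\hat M$ with $\hat M\to*$ a
pro-fibration. A path object is a factorization of the diagonal of $\hat M$ into
an anodyne map and a pro-fibration. Any two path objects map to each other over
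$\hat M\times\hat M$. Let $G^\gamma(M)$ be $\Hom_Y(P^\gamma,\hat M)$ modulo the
equivalence relation generated by right homotopy. Extensions along anodyne maps
exist and are unique up to right homotopy. So $G^\gamma$ is a functor that
inverts anodyne maps.

It remains to invert an acyclic pro-fibration $M\to M'$ with $M'\to*$ a
pro-fibration. Surjectivity follows from Lemma~\ref{lem:P}. For injectivity, let
$N'$ be a path object for $M'$, and put $N=M\times_{M'}N'\times_{M'}M$. Acyclic
pro-fibrations are stable under base change by Lemma~\ref{lem:afib}, so
$M\to N$ is a pro-equivalence. Factoring it gives a path object for $M$ with an
acyclic pro-fibration to $N$. Maps $P^\gamma\to N$ lift to this path object,
which proves injectivity.

For $M=L$, we may take $\hat M=L$ and the constant path object $(0,K[\infty])$,
where $K$ is a path object for the complex $\F$. A map from $P^\gamma_\sigma$ to
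it kills the image of $\partial$, which contains the image of $d$. So it lands
in the cycles of $K$, where the two projections to $\F$ agree. Thus homotopic
maps to $L$ are equal.
\end{proof}

\begin{theorem}\label{thm:none}
The model category $\C$ above is right proper, and there is no model structure
on $\pro\C$ whose weak equivalences are the pro-equivalences.
\end{theorem}

\begin{proof}
Right properness holds because all objects are fibrant.

A map from $P^\gamma_\sigma$ or $X^\gamma_\sigma$ to $L$ is the same as a linear
functional on
\[
Q_{\sigma,\infty}=\bigoplus_{\beta\leq\gamma}Q_{\phi\sigma,\beta}.
\]
By Lemma~\ref{lem:P}, for $\sigma=\sigma^0$ there is a non-zero functional
supported on the summand $\beta=\gamma$. It defines a map
$e_\gamma:X^\gamma\to L$.

For limit ordinals $\delta\leq\gamma$, the inclusion $P^\delta\subset P^\gamma$
induces a map $P^\delta\to X^\gamma$ over $X$. Its composite with $e_\gamma$ is
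zero if $\delta<\gamma$. The composite is non-zero in $\pro\C$ if
$\delta=\gamma$, because the transition maps of $Q$ are surjective.

Suppose that the model structure exists. Then $Y\downarrow\pro\C$ is a model
category, so its homotopy category has only a set of maps from $X$ to $L$. Among
them are the maps $e_\gamma w_\gamma^{-1}$. Each functor $G^\delta$ of
Lemma~\ref{lem:G} factors through this homotopy category. The function
$G^\delta(e_\gamma w_\gamma^{-1})$ takes the class of $P^\delta\to X$ to the zero
map if $\delta<\gamma$, and to a non-zero map if $\delta=\gamma$. Hence the maps
$e_\gamma w_\gamma^{-1}$ are distinct for all limit ordinals $\gamma$, which is a
contradiction.
\end{proof}

\end{document}
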